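\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A necessary and sufficient condition for the central limit theorem for increments of the Brownian local time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the functions $f$ for which $\int f(h^{-1/2}(L_t^{x+h}-L_t^x))dx$, centered at its natural limit, satisfies a central limit theorem at the rate $\sqrt h$, where $L$ is the Brownian local time. No smoothness is needed. The only requirement is a square Dini condition at the origin, and the normalized error diverges when it fails. Under slightly more integrability the convergence holds as a process in $t$. This covers the $L^p$-modulus of continuity for every real $p>-1$. The proof combines the Ray--Knight theorems with moment estimates for squared Bessel processes.
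\end{abstract}

\section{Introduction}

Let $B$ be a linear Brownian motion started at $0$, with jointly continuous local time $L_t^x$, and let $\eta$ be a standard normal variable independent of $B$. Rosen \cite{R} and Hu and Nualart \cite{HN} showed that, for fixed $t>0$ and $h\to0$,
\begin{equation}\label{cube}
\frac1{h^2}\int_\R(L_t^{x+h}-L_t^x)^3dx\overset{\mathcal L}{\longrightarrow}\Big(192\int_\R(L_t^x)^3dx\Big)^{1/2}\eta .
\end{equation}
The case of squares is due to Chen, Li, Marcus and Rosen \cite{CLMR}, and the law of large numbers for powers $p\ge1$ to Marcus and Rosen \cite{MR}. Campese \cite{C} treated all integer powers, with a compensator that involves the increments themselves. The strongest result we know is that of Campese, Lengert and Podolskij \cite{CLP}. They prove a stable central limit theorem, at one fixed time, for $\int f(h^{-1/2}(L_t^{x+h}-L_t^x))dx$ when $f\in C^1$, $f(0)=0$, and $f,f'$ have polynomial growth. This includes $|w|^p$ for $p>1$, but not the $L^1$-modulus, nor any discontinuous or singular $f$.

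In this paper we find the exact class of admissible functions, and we let $t$ vary. For $r\ge1$, let $\mathcal A_r$ be the set of Borel functions $f:\R\to\R$ with $f(0)=0$ and
\[
[f]_{r,\varepsilon}:=\|f(w)e^{-\varepsilon w^2}\|_{L^r(dw)}<\infty\quad\text{for all }\varepsilon>0 .
\]
Let $p_s$ be the $N(0,s)$ density. For $f\in\mathcal A_1$ and $u>0$ put $a_q(u)=(-1)^q\int f\,p_{4u}^{(q)}$, and put $a_q(0)=0$. Define
\[
\rho_f(u)=a_0(u),\qquad \Gamma_f(u,v)=2\sum_{q\ge2}\frac{(4(u\wedge v))^q}{(q+1)!}\,a_q(u)a_q(v).
\]
Thus $\rho_f(u)=Ef(2\sqrt u\,\eta)$, and $f\in\mathcal A_1$ says precisely that this expectation exists for all $u$. We study
\[
U_t^h(f)=h^{-1/2}\int_\R\Big[f\big(h^{-1/2}(L_t^{x+h}-L_t^x)\big)-\rho_f(L_t^x)\Big]dx ,
\]
whose behavior turns out to be decided by
\[
D(f)=\int_0^1A(v)^2\,\frac{dv}v,\qquad A(v)=\int_{-v}^vf(w)dw .
\]

\begin{theorem}\label{main}
Let $f\in\mathcal A_1$. For each $t>0$ and $h\in(0,1]$, the integral $U_t^h(f)$ converges absolutely almost surely. As $h\to0$, the following holds.
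\begin{itemize}
\item[(i)] If $D(f)<\infty$, then $V_t(f)=\int_\R\Gamma_f(L_t^x,L_t^x)dx$ is almost surely finite. The finite-dimensional distributions of $U^h(f)$ converge stably to those of a process $U(f)$ which, given $B$, is centered Gaussian with covariance $\int_\R\Gamma_f(L_s^x,L_t^x)dx$.
\item[(ii)] If $D(f)=\infty$, then $|U_t^h(f)|\to\infty$ in probability for every $t>0$.
\item[(iii)] If $f\in\mathcal A_r$ for some $r>1$, then $D(f)<\infty$, the process $U^h(f)$ is continuous, and it converges stably to $U(f)$ in $C([0,\infty))$.
\end{itemize}
\end{theorem}

Both cases occur. For $\gamma>1$, the function $|w|^{-1}(\log(e/|w|))^{-\gamma}\one_{\{0<|w|\le1\}}$ belongs to $\mathcal A_1$, and it falls under (i) if and only if $\gamma>3/2$. For powers, with the convention $0^p=0$, part (iii) reads as follows.

\begin{corollary}\label{powers}
Let $p>-1$, and let $f(w)=|w|^p$ or $f(w)=|w|^p\,\mathrm{sgn}(w)$. The processes
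\[
h^{-\frac{p+1}2}\Big(\int_\R f(L_t^{x+h}-L_t^x)dx-(4h)^{\frac p2}Ef(\eta)\int_\R(L_t^x)^{\frac p2}dx\Big),\quad t\ge0,
\]
converge stably in $C([0,\infty))$ to $U(f)$, and $V_t(f)=\Gamma_f(1,1)\int_\R(L_t^x)^pdx$.
\end{corollary}

The range is optimal, since $E|\eta|^p=\infty$ for $p\le-1$. The choice $f(w)=w^3$ gives $\Gamma_f(1,1)=192$ and recovers (\ref{cube}). For $f(w)=|w|$ the variance is deterministic:
\[
\frac1h\Big(\int_\R|L_t^{x+h}-L_t^x|dx-\sqrt{\frac{8h}\pi}\int_\R\sqrt{L_t^x}\,dx\Big)\overset{\mathcal L}{\longrightarrow}N\Big(0,\Big(6-\frac{16}\pi\Big)t\Big).
\]
We do not identify the weakest hypothesis for (iii), nor the rate of divergence in (ii).

As in \cite{C,CLP}, we argue in the space variable. The centering, the variance $V_t(f)$ and the cancellation of the first Hermite term by It\^o's formula come from \cite{CLP}. Those papers use Perkins' semimartingale decomposition at a fixed time. We work instead at inverse local times, where the transition densities are explicit. This gives sharp estimates near the ends of the Brownian range, which is where $D(f)$ arises. Tightness in $t$ is then deduced from an estimate in $x$.

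Section 2 explains how to pass from inverse local times to fixed times. Section 3 contains the estimates for squared Bessel processes, and Section 4 the proof of Theorem \ref{main}. Bounds on transition densities and the limit theorem for smooth $f$ are proved in the Appendix.

\section{Preliminaries on local times}

We write BESQ$(\delta)$ for the nonnegative solution of $dZ_x=2\sqrt{Z_x}dW_x+\delta dx$. For $b\in\R$ and $\ell>0$, let $\tau(b,\ell)=\inf\{t:L_t^b>\ell\}$ and $\Lambda^x=L^x_{\tau(b,\ell)}$. The two Ray--Knight theorems and the additivity of squared Bessel processes \cite[Chapter XI]{RY} give the law of $\Lambda$:

\emph{The processes $(\Lambda^{b+x})_{x\ge0}$ and $(\Lambda^{b-x})_{x\ge0}$ are independent squared Bessel processes started at $\ell$. Their dimension is $2$ at the points between $b$ and $0$, and $0$ elsewhere.}

In particular $\{\Lambda>0\}$ is a bounded open interval containing $0$ and $b$. Put $\Lambda^*=\sup_x\Lambda^x$ and $T_K=\inf\{t:|B_t|\vee\sup_xL_t^x>K\}$. The occupation formula gives the classical identity $\int_0^\infty\phi(t)dt=\iint\phi(\tau(b,\ell))d\ell db$ (compare \cite{Le}). Hence, for any functional $\Psi\ge0$,
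\begin{equation}\label{occ}
E\int_0^{T_K}\Psi(L_t)dt\le\int_{-K}^K\int_0^KE[\Psi(\Lambda);\Lambda^*\le K]\,d\ell\,db .
\end{equation}
It follows that $\{L_t>0\}$ is a bounded open interval containing $0$ for almost every $t$, and then for all $t>0$ by monotonicity and continuity in $t$.

\begin{lemma}\label{transfer}
Let $O$ be a bounded open interval, and let $\Psi_n$ be Borel functionals of the restriction of a continuous function to $O^c$. Suppose that $\Psi_n(\Lambda)\to0$ in probability for almost every $(b,\ell)$. Then, for each $t>0$, $\Psi_n(L_t)\to0$ in probability on the event that $B$ visits $O$ before time $t$.
\end{lemma}

\begin{proof}
It suffices to work on the events $\{B([s,s'])\subset O\}$ with rational $0<s<s'<t$. Let $p^O$ be the density of Brownian motion killed outside $O$. It is positive on $O\times O$. For $u\ge0$, the law of $L_{t+u}|_{O^c}$ on the event $\{B([s,s'+u])\subset O\}$ is
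\[
\int_O\int_Op_s(y)\,p^O_{s'-s+u}(y,y')\,Q_{y,y'}\,dydy' .
\]
Here $Q_{y,y'}$ is the law of the total local time on $O^c$ of a bridge from $0$ to $y$ of duration $s$ and of an independent Brownian path from $y'$ of duration $t-s'$. It does not depend on $u$, so all these measures are equivalent. The one with $u=0$ is therefore absolutely continuous with respect to the law of $L_{t+S}|_{O^c}$, where $S$ is independent and uniform on $[0,1]$. Finally, $\Psi_n(L_{t+S})\to0$ in probability by (\ref{occ}) and dominated convergence, since $T_K\to\infty$.
\end{proof}

For a finite union $J$ of disjoint compact intervals, let $\mathbf W_J$ be the law of independent Brownian paths on the components of $J$, with standard normal initial values.

\begin{lemma}\label{ac}
Whatever the starting point of $B$, the law of $\sqrt{L_t}|_J$ on the event $\{L_t>0\text{ on }J\}$ is absolutely continuous with respect to $\mathbf W_J$.
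\end{lemma}

\begin{proof}
By translation we may take $B_0=0$. Let $\mathbf W_J(N)=0$ and $\Psi(\lambda)=\one\{\lambda>0\text{ on }J,\ \sqrt\lambda|_J\in N\}$. If $\Lambda>0$ on $J$, then $\Lambda>0$ on the convex hull of $J\cup\{b\}$. On that event and that interval, Girsanov's theorem shows that the law of $\sqrt\Lambda$ is absolutely continuous with respect to that of a two-sided Brownian motion equal to $\sqrt\ell$ at $b$. So $\int E\Psi(\Lambda)d\ell=0$ for every $b$. If $L_t>0$ on $J$, then $B$ has visited some rational interval $O$ disjoint from $J$. Lemma \ref{transfer} with $\Psi_n=\Psi$ gives $\Psi(L_t)=0$ almost surely.
\end{proof}

We write $\|\cdot\|_m$ for the $L^m$ norm of a random variable, and we use three standard facts.
\begin{itemize}
\item \emph{Kac's inequality.} If $\phi\ge0$ is adapted and $E[\int_u^l\phi_xdx|\mathcal F_u]\le a$ for all $u$, then $\|\int_0^l\phi_xdx\|_m\le C_ma$. The same holds for sums.
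\item \emph{Burkholder--Rosenthal inequality} \cite{Bu}. For martingale differences $d_i$ and $m\ge2$, $E|\sum d_i|^m\le C_mE(\sum E[d_i^2|\mathcal F_{i-1}])^{m/2}+C_m\sum E|d_i|^m$.
\item \emph{Stable martingale limit theorem} \cite[Theorem IX.7.3]{JS}. Let the filtration be generated by $\mathcal F_0$ and a multidimensional Brownian motion $W$. Let $N^h$ be continuous vector local martingales starting at $0$. Suppose that $\langle N^h,W\rangle_x\to0$ and $\langle N^h,N^h\rangle_x\to Q_x$ in probability for all $x$, with $Q$ continuous. Then $N^h$ converges stably, as a process, to a conditionally centered Gaussian process with independent increments and covariance $Q$.
\end{itemize}

\section{Estimates for squared Bessel processes}

In this section $K\ge1$ and $0<h\le1$. The process $Z$ is a BESQ$(\delta)$ with $\delta\in\{0,2\}$ and $Z_0=z\le K$, and $\kappa$ is a stopping time such that $0<Z_x\le K$ for $0<x<\kappa$. Test functions vanish at $0$ and for $|w|>K/\sqrt h$. We set
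\[
\Delta_x=h^{-1/2}(Z_{x+h}-Z_x),\qquad Y(f)=h^{-1/2}\int_0^\kappa\big(f(\Delta_x)-\rho_f(Z_x)\big)dx ,
\]
as well as $\alpha=1-1/r$ and $\sigma=\sqrt{z+h}$. Constants $c,C>0$ depend only on $K$, $r$ and the order $m$ of the moment considered. We write $[f]_r$ for $[f]_{r,\varepsilon}$, where $\varepsilon$ is small enough in terms of the same parameters.

The bounds (\ref{A1})--(\ref{A5}) used below are proved in Lemma \ref{kernel} of the Appendix. Let $\underline Z=\min_{[0,2h]}Z$ and $\Theta=(K/\sqrt h)\wedge\sup_{x\le h}|\Delta_x|$. From (\ref{A4}) we get
\begin{equation}\label{tails}
\begin{gathered}
P(\underline Z\le z/2)\le Ce^{-cz/h},\qquad \|(\underline Z+h)^{-1}\|_m\le C\sigma^{-2},\\
Ee^{c\Theta^2}\le C,\qquad P(\Theta\ge\nu)\le Ce^{-c\nu/\sigma}.
\end{gathered}
\end{equation}

\begin{lemma}\label{block}
Let $l\le h$. Parts (a) and (b) hold for all $r\ge1$ and all $z\ge0$.
\begin{itemize}
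\item[(a)] For $g\ge0$, $\theta\ge0$ and a deterministic continuous function $y$,
\begin{multline*}
\Big\|h^{-1/2}\int_0^lg\big(h^{-1/2}(Z_x-y_x)\big)\one_{\{Z_x>\theta\}}dx\Big\|_m\\
\le C\|g\|_{L^r}h^{-\alpha/2}\int_0^l(s(s+\theta))^{\frac{\alpha-1}2}ds .
\end{multline*}
\item[(b)] $\|h^{-1/2}\int_0^l|\rho_f(Z_x)|\one_{\{Z_x\le K\}}dx\|_m\le C[f]_r\,l^{\alpha/2}$.
\item[(c)] If $r>1$, then $\|h^{-1/2}\int_0^l|f(\Delta_x)|dx\|_m\le C[f]_r\,l^{\alpha/2}$ and
\[
\Big\|h^{-1/2}\int_0^h\big(|f(\Delta_x)|+|\rho_f(Z_x)|\one_{\{Z_x\le K\}}\big)dx\Big\|_m\le C[f]_r\sqrt h\,\sigma^{\alpha-1}.
\]
\item[(d)] The variable $\xi^+(f)=h^{-1/2}\int_0^h|f(\Delta_x)|\one_{\{Z_{x+h}>h\}}dx$ satisfies $\|\xi^+(f)\|_m\le C[f]_1\sqrt h/\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{A1}), the transition density at time $s$ is at most $C(s(s+\theta))^{-1/2}$ on $(\theta,\infty)$, and it has mass at most one. H\"older's and Kac's inequalities give (a). H\"older's inequality also gives $|\rho_f(u)|\le C[f]_ru^{(\alpha-1)/2}$ for $0<u\le K$, so (b) follows from (\ref{A3}) and Kac's inequality.

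With $g=|f|e^{-\varepsilon w^2}$ we have
\begin{equation}\label{split}
|f(\Delta_x)|\le e^{\varepsilon\Theta^2}\big(g(\Delta_x)\one_{\{Z_{x+h}>0\}}+g(-h^{-1/2}Z_x)\one_{\{Z_x>0\}}\big).
\end{equation}
The exponential is removed by the Cauchy--Schwarz inequality and (\ref{tails}). Apply (a) with $\theta=0$ to the first term, conditionally on $\mathcal F_h$ and with $y_x=Z_x$. Apply it to the second term with $y=0$. Since $h^{-\alpha/2}l^\alpha\le l^{\alpha/2}$, this proves the first bound in (c). Similarly, $\theta=h$ gives $\|\xi^+(f)\|_m\le C[f]_1$.

The remaining bounds are now proved for $z\le h$. If $z>h$, they follow on $\{\underline Z>z/2\}$ from (a) with $\theta=z/2$ and the pointwise bound on $\rho_f$. On the complement, the bounds already obtained, the Cauchy--Schwarz inequality and (\ref{tails}) give $C[f]_rh^{\alpha/2}e^{-cz/h}$, which is smaller.
\end{proof}

\begin{proposition}\label{high}
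If $r>1$ and $\kappa\le l\le1$, then $\|Y(f)\|_m\le C[f]_r\,l^{\alpha/2}$ for every $m$.
\end{proposition}

\begin{proof}
We may assume that $[f]_r=1$, that $\alpha m\ge2$ and, by Lemma \ref{block}, that $l>h$. Let $\xi_i$ be the contribution of $[ih,(i+1)h)$ to $Y(f)$. It is $\mathcal F_{(i+2)h}$-measurable, and it vanishes unless $ih<\kappa$. Write $E_i=E[\,\cdot\,|\mathcal F_{ih}]$ and $\sigma_i^2=Z_{ih}+h$. We claim that
\[
(E_i|\xi_i|^m)^{1/m}\le C\sqrt h\,\sigma_i^{\alpha-1},\qquad |E_i\xi_i|\le Ch\,\sigma_i^{\alpha-2}.
\]
The first bound is Lemma \ref{block}(c). In the second, the terms with $Z_{x+h}=0$ contribute at most $Ch^{\alpha/2}e^{-cZ_{ih}/h}$, by Lemma \ref{block}(c) and (\ref{tails}). For the rest, condition on $\mathcal F_x$ and use (\ref{A5}) and (\ref{A3}). This gives at most $C\int_0^h(Z_{ih}+s)^{\alpha/2-1}ds$, and the claim follows.

For $0<\beta\le1$ let $\Sigma_\beta=\sum_ih\sigma_i^{2\beta-2}\one_{\{ih<\kappa\}}$. By (\ref{A3}), the $E_j$-expectation of the terms with $i\ge j$ is at most $h^\beta+C\sum_{1\le k\le l/h}h(kh)^{\beta-1}\le Cl^\beta$. Hence $\|\Sigma_\beta\|_m\le Cl^\beta$. The variables $\xi_i-E_i\xi_i$ are martingale differences along even $i$ and along odd $i$. The Burkholder--Rosenthal inequality yields
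\[
\|Y(f)\|_m\le C\Big(\|\Sigma_\alpha\|_{m/2}^{1/2}+(l\,h^{\alpha m/2-1})^{1/m}+\|\Sigma_{\alpha/2}\|_m\Big)\le Cl^{\alpha/2}.
\]
\end{proof}

The next estimate is the one that produces $D(f)$.

\begin{proposition}\label{low}
\begin{itemize}
\item[(i)] If $\delta=0$, then $E|Y(f)|\le C([f]_1+D(f)^{1/2})$.
\item[(ii)] If $Z_x\ge\theta>0$ for $x<\kappa$, then $E|Y(f)|\le C_\theta[f]_1$.
\end{itemize}
\end{proposition}

\begin{proof}
The Green function of $Z$ killed outside $(0,K]$ is at most $\frac12$ if $\delta=0$, and at most $\frac12\log(K/z)$ if $\delta=2$. So in both cases, for $\psi\ge0$,
\begin{equation}\label{green}
E\int_0^\kappa\psi(Z_x)dx\le C\int_0^K\psi(u)du ,
\end{equation}
where in case (ii) the constant depends on $\theta$ and the integral starts at $\theta$. Put $\mu_f(z)=E_z[f(\Delta_0);Z_h>h]$ and
\[
M(f)=h^{-1/2}\int_0^\kappa\big(f(\Delta_x)\one_{\{Z_{x+h}>h\}}-\mu_f(Z_x)\big)dx .
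\]
Recall that $P_u(Z_h=0)\le e^{-u/2h}$. With $R_f$ as in (\ref{A5}), we get from (\ref{green})
\[
E|Y(f)-M(f)|\le C\int_0^K\big(R_f(u)+h^{-1/2}|f(-h^{-1/2}u)|e^{-u/2h}\big)du\le C[f]_1 .
\]
For the last term we used that $|w|/\sqrt h\ge w^2/K$ on the support of $f$. It remains to bound $EM(f)^2$.

\noindent\textbf{Step 1.} Let $\xi(g)$ be the contribution of $[0,h)$ to $M(g)$. We show that
\begin{equation}\label{atom1}
\|\xi(g)\|_2\le C[g]_1\frac{\sqrt h}\sigma\Big(1\wedge\frac\sigma\nu\Big)\quad\text{if $g=0$ on $(-\nu,\nu)$, $\nu\ge0$},
\end{equation}
and that, for $\sqrt h\le\nu\le1$,
\begin{equation}\label{atom2}
\|\xi(g)\|_2\le C[g]_1\frac{\sqrt h}\sigma\Big(\frac\nu\sigma\Big)^{1/4}\quad\text{if $g=0$ outside $[-\nu,\nu]$ and $\textstyle\int g=0$}.
\end{equation}
Write $\xi(g)=\xi'-\xi''$, according to the two terms of the integrand. Then $|\xi'|\le\xi^+(g)$ and $|\xi''|\le\zeta:=h^{-1/2}\int_0^{h\wedge\kappa}\mu_{|g|}(Z_x)dx$. Expanding the square and conditioning at the later point gives $E\zeta^2\le2E[\zeta\xi^+(g)]$. Thus $\|\xi(g)\|_2\le3\|\xi^+(g)\|_2$. In the setting of (\ref{atom1}), $\xi^+(g)$ vanishes unless $\Theta\ge\nu$. So (\ref{atom1}) follows from Lemma \ref{block}(d) and (\ref{tails}).

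For (\ref{atom2}) assume $[g]_1=1$. Let $\bar q_s(u,y)$ be the transition density multiplied by $\one_{\{y>h\}}$. For $s\le h$ put
\[
\Phi_s(u)=\sup_y\Big|\int g(w)\,\bar q_s(u,y+\sqrt hw)dw\Big| .
\]
By (\ref{A1}), $\Phi_s(u)\le C(s(u+h))^{-1/2}$. We also have $\Phi_s(u)\le C\sqrt h\,\nu/(s(u+h))$. For $u\le h$ this follows from the previous bound. For $u>h$, by (\ref{A2}), $\bar q_s(u,\cdot)$ is uniformly within $C\sqrt{hs}/(su)$ of a Gaussian density whose derivative is at most $C/(su)$, and we use $\int g=0$. The geometric mean of the two bounds is
\[
\Phi_s(u)\le C(\sqrt h\,\nu)^{1/2}(s(u+h))^{-3/4}.
\]
Let $\chi=\sqrt{h\nu}\,(\underline Z+h)^{-3/4}$, so that $\|\chi\|_2\le C(\sqrt h/\sigma)(\nu/\sigma)^{1/2}$ by (\ref{tails}). Since $h^{-1/2}|\mu_g|\le\Phi_h$, we have $|\xi''|\le C\chi$. Now expand $(\xi')^2$ as an integral over $0<x<x'<h$, and condition on $\mathcal F_{x+h}$. The factor at $x'$ has conditional expectation at most $\Phi_{x'-x}(Z_{x+h})$ in absolute value. Integrating in $x'$ gives $E(\xi')^2\le CE[\xi^+(g)\chi]$. With Lemma \ref{block}(d), this proves (\ref{atom2}) for $\nu\le\sigma$. For $\nu>\sigma$ it follows from (\ref{atom1}).

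\noindent\textbf{Step 2.} Let $C_k=\{2^{-k-1}<|w|\le2^{-k}\}$, $\phi_k=2^k\one_{C_k}$ and $A_k=A(2^{-k})$. Choose $n$ with $2^{-n-1}<\sqrt h\le2^{-n}$. Then $f=\sum_{k=-1}^ng_k$, where
\begin{gather*}
g_{-1}=f\one_{\{|w|>1\}}+A_0\phi_0,\qquad g_n=f\one_{\{|w|\le2^{-n}\}}-A_n\phi_n,\\
g_k=f\one_{C_k}-A_k\phi_k+A_{k+1}\phi_{k+1}\qquad(0\le k<n).
\end{gather*}
For $k\ge0$, $g_k$ has integral zero and is supported in $|w|\le2^{-k}$. For $k<n$, it vanishes on $|w|<2^{-k-2}$. Moreover $2^{-n-1}\le\sigma\le\sqrt{K+1}$. With $\omega(v)=(v\wedge v^{-1})^{1/4}$, Step 1 therefore gives
\[
\|\xi(g_k)\|_2\le C[g_k]_1\frac{\sqrt h}\sigma\,\omega(2^k\sigma),\qquad -1\le k\le n .
\]
Since $\sum_k\omega(2^k\sigma)\le C$, the Cauchy--Schwarz inequality shows that $E\xi(f)^2\le h\psi(z)$, where
\[
\psi(u)=\frac C{u+h}\sum_k[g_k]_1^2\,\omega(2^k\sqrt{u+h}).
\]
On $[2^{-k-1},2^{-k}]$ we have $|A(v)-A_k|\le\int_{C_k}|f|$. Hence
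\[
\int_0^K\psi(u)du\le C\sum_k[g_k]_1^2\le C\Big([f]_1^2+\sum_kA_k^2\Big)\le C([f]_1^2+D(f)).
\]
In case (ii) we take instead $\psi(u)=C[f]_1^2/(u+h)$, as (\ref{atom1}) with $\nu=0$ allows.

\noindent\textbf{Step 3.} Cut the integral $M(f)$ at the points $v+ih$, $i\ge0$, where $v\in[0,h]$. Pieces that are not adjacent are orthogonal. By the Markov property, and (\ref{atom1}) for the first piece,
\[
EM(f)^2\le C[f]_1^2+3\sum_{i\ge0}hE[\psi(Z_{v+ih});v+ih<\kappa].
\]
The average of the sum over $v$ is $E\int_0^\kappa\psi(Z_x)dx$, and (\ref{green}) finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

For a continuous function $\lambda\ge0$ and a Borel set $I$, write
\[
X_f^h(\lambda,I)=h^{-1/2}\int_I\big[f(h^{-1/2}(\lambda^{x+h}-\lambda^x))-\rho_f(\lambda^x)\big]dx .
\]
Let $\bar X_f^h(\lambda,I)$ be the same integral with the sum of the absolute values of the two terms. Thus $U_t^h(f)=X_f^h(L_t,\R)$. We put $\mathcal S=C_c^\infty(\R\setminus\{0\})$. The argument has six steps.

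\medskip
\textit{Step 1. Estimates at inverse local times.} We prove three statements, in which $I$ is an interval.
\begin{itemize}
\item[(P1)] Let $f\in\mathcal A_r$, $r>1$, and $|I|\le1$. Uniformly in $b,\ell,h$,
\[
E[|X_f^h(\Lambda,I)|^m;\Lambda^*\le K]\le C[f]_r^m|I|^{\alpha m/2}.
\]
The same holds for $\bar X$ when $|I|\le h$.
\item[(P2)] Let $f\in\mathcal A_1$ and $\theta>0$. The supremum of $\bar X_f^h(\Lambda,I)$ over all $I$ with $|I|\le h$ and $I\cup(I+h)\subset\{\Lambda>\theta\}$ tends to $0$ in probability.
\item[(P3)] Let $h_n\to0$, and $[f_n]_{1,\varepsilon}\to0$ for all $\varepsilon$. If $D(f_n)\to0$, then $X_{f_n}^{h_n}(\Lambda,I)\to0$ in probability. If $I$ is compact, this convergence holds on $\{\Lambda>0\text{ on }I\}$ with no assumption on $D(f_n)$.
\end{itemize}
We work on $\{\Lambda^*\le K\}$. Replacing $f$ by $f\one_{\{|w|\le K/\sqrt h\}}$ affects only $\rho_f$. It changes $X$ and $\bar X$ by at most $C[f]_r|I\cap\{\Lambda>0\}|$, because $h^{-1/2}p_{4u}(w)\le Ce^{-w^2/16K}$ for $u\le K$ and $|w|>K/\sqrt h$. So we may use the conventions of Section 3. We also cut $I$ at $0$, $b$, $-h$ and $b-h$, and treat each piece separately.

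Suppose first that $|I|\le h$. On each of $I$ and $I+h$ the process $\Lambda$, read away from $b$, is a squared Bessel process of constant dimension. Let $I'=I+h$ if $b\le\inf I+h$, and $I'=I$ otherwise. By the Markov property, $\Lambda|_{I'}$ remains such a process when we condition on the values of $\Lambda$ on the other interval. Also $\Theta=\sup_Ih^{-1/2}|\Lambda^{x+h}-\Lambda^x|$ satisfies $E[e^{c\Theta^2};\Lambda^*\le K]\le C$, by (\ref{A4}). We can therefore argue as in (\ref{split}), using Lemma \ref{block}(a) and (b). With $\theta=0$ this gives (P1) for $\bar X$. With $\theta>0$ and $r=1$ it gives
\begin{equation}\label{four}
E[\bar X_f^h(\Lambda,I)^4;\ \Lambda^*\le K,\ \Lambda>\theta\text{ on }I\cup(I+h)]\le C_\theta[f]_1^4h^2 .
\end{equation}
Summing (\ref{four}) over the $O(1/h)$ intervals of a grid, with $\theta/2$ in place of $\theta$, proves (P2).

Pieces contained in $[-h,0]$ or $[b-h,b]$ are now under control. For (P3), note that they shrink to $0$ and $b$, where $\Lambda>0$, so (\ref{four}) applies. For any other piece, $\Lambda$ has constant dimension on the union of the windows $[x,x+h]$, $x\in I$. To the right of $b$, $X_f^h(\Lambda,I)$ is then of the form $Y(f)$. Here $\kappa$ is the minimum of $|I|$ and the exit time from $(0,K]$. To the left of $b$, it is of the form
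\[
Y(f(-\,\cdot))+h^{-1/2}\int_I\big(\rho_f(\Lambda^{x+h})-\rho_f(\Lambda^x)\big)dx .
\]
The last integral reduces to integrals over at most two intervals of length $h\wedge|I|$, which are bounded by Lemma \ref{block}(b). Proposition \ref{high} now gives (P1). For (P3), use Proposition \ref{low}(i) on the pieces of dimension $0$. On the piece of dimension $2$, where $\Lambda>0$, stop also at level $\theta$ and use Proposition \ref{low}(ii). For the last assertion of (P3), do the latter on every piece. Finally let $\theta\to0$ and $K\to\infty$.

\medskip
\textit{Step 2. Absolute convergence.} Fix $h$ and $f\in\mathcal A_1$. By (\ref{A1}), for $z>0$, $g\ge0$ and deterministic $y$,
\[
E_z\int_0^lg(Z_x-y_x)\one_{\{Z_x>0\}}dx\le C\|g\|_{L^1}\sqrt{l/z}.
\]
Each squared Bessel process in Step 1 either starts from a positive value or vanishes identically. The same conditioning therefore shows that $\bar X_f^h(\Lambda,\R)<\infty$ almost surely.

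Let $O_+=(a,2a)$ and $O_-=(-2a,-a)$, with $4a<h$. For every $x$, the set $\{x,x+h\}$ misses $O_+$ or misses $O_-$. Applying Lemma \ref{transfer} to the two corresponding parts of the integral, we get $\bar X_f^h(L_t,\R)<\infty$ on the event that $B$ visits both intervals before time $t$. The probability of this event tends to one as $a\to0$.

\medskip
\textit{Step 3. Tightness.} Let $f\in\mathcal A_r$, $r>1$, and write $X_t(I)=X_f^h(L_t,I)$. Fix $T>0$ and an integer $K$. Put $\gamma=\alpha/4$ and take $m\ge6/\gamma$. Let $\mathcal D_j$ be the set of dyadic intervals of length $2^{-j}$ in $[-K-1,K+1]$, and define
\[
S_h=\sum_{j\ge0}2^{j\gamma m}\sum_{I\in\mathcal D_j}\int_0^{T_K}|X_t(I)|^mdt .
\]
By (\ref{occ}) and (P1), $\sup_hES_h<\infty$. We work on $\{T_K>T+1\}$. Let $H\ge1$ be a H\"older constant of exponent $1/3$ for $B$ on $[0,T+1]$.

Let $t\le T$, and let $I\in\mathcal D_j$ be at distance at least $|I|$ from both $B_t$ and $B_t-h$. During the next $(|I|/H)^3$ units of time, $B$ avoids $I\cup(I+h)$, so $X_s(I)$ stays equal to $X_t(I)$. Consequently
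\[
|X_t(I)|\le(H^3S_h)^{1/m}|I|^{\gamma-3/m}\le(H^3S_h)^{1/m}|I|^{\gamma/2}.
\]
Remove $B_t$ and $B_t-h$ from an open interval $J$. The Whitney decomposition of what is left consists of dyadic intervals of the above kind, with a bounded number of each length. Summing over them,
\begin{equation}\label{holder}
\sup_{t\le T}|X_t(J)|\le C(H^3S_h)^{1/m}|J|^{\gamma/2}\quad\text{for all intervals }J .
\end{equation}
The summation is legitimate. Indeed the same argument, applied to $\bar X$ and to intervals of length at most $h$, shows that the integrals converge absolutely for all $t\le T$ simultaneously.

For $s<t\le T$, the integrands of $U_s^h(f)$ and $U_t^h(f)$ agree outside $B([s,t])\cup(B([s,t])-h)$. This set consists of at most two intervals, of length at most $2H(t-s)^{1/3}$. Applying (\ref{holder}) at both times,
\[
|U_t^h(f)-U_s^h(f)|\le C(H^3S_h)^{1/m}H^{\gamma/2}(t-s)^{\gamma/6}.
\]
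Since $U_0^h(f)=0$ and $T_K\to\infty$, the processes $U^h(f)$ are continuous and tight in $C([0,\infty))$.

\medskip
\textit{Step 4. Proof of (i) for $f\in\mathcal S$.} Fix $0=t_0<\dots<t_k$ and let $\lambda_j=L_{t_j}-L_{t_{j-1}}$. Each set $\{\lambda_j>0\}$ is a bounded open interval. Let $J^n$ be the union of the closed dyadic intervals of length $2^{-n}$ that lie in $\{L_{t_k}>0\}$ and contain none of the $2k$ endpoints of these sets. On each component of $J^n$, each $\lambda_j$ is either positive or identically zero. Let $J_j$ be the union of the components on which it is positive.

There are countably many possible values of $(J_1,\dots,J_k)$, and we work on the event where one of them occurs. By Lemma \ref{ac} and the Markov property at $t_{k-1},\dots,t_1$, the joint law of the $\sqrt{\lambda_j}|_{J_j}$ on this event is absolutely continuous with respect to $\bigotimes_j\mathbf W_{J_j}$. Under the product measure the components are independent. On each of them, the $\lambda_j$ are independent and are either BESQ$(1)$ or zero, so Lemma \ref{smooth} of the Appendix applies. The windows that leave a component contribute $O(\sqrt h)$, as $f$ is bounded. Stable convergence is preserved by independent products, by absolutely continuous changes of measure, and by enlargement of the $\sigma$-field. Hence the vector
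\[
X_f^h(L_{t_i},J^n)-\sum_{[a,a']}\big(G(L_{t_i}^{a'})-G(L_{t_i}^a)\big),\qquad1\le i\le k,
\]
converges stably to a conditionally centered Gaussian vector with covariance $\int_{J^n}\Gamma_f(L_{t_i}^x,L_{t_j}^x)dx$. The sum runs over the components of $J^n$, and $G(u)=\int_0^ua_1$.

Now let $n\to\infty$. The sum telescopes up to at most $2k$ shrinking gaps, so it tends to $0$ by continuity of $G$ and $L$. The covariance converges because $|\Gamma_f|\le\sup f^2$. The part of $U_{t_i}^h(f)$ outside $J^n$ comes from at most $2k$ intervals of length at most $2^{1-n}+h$, and it is negligible by (\ref{holder}). This proves (i) for $f\in\mathcal S$.

\medskip
\textit{Step 5. Proof of (i) and (iii).} Let $f\in\mathcal A_1$ with $D(f)<\infty$. There are $f_n\in\mathcal S$ such that $D(f-f_n)\to0$ and $[f-f_n]_{1,\varepsilon}\to0$ for all $\varepsilon$. To see this, first approximate $f$ by $f\one_{\{2^{-k}<|w|\le k\}}+A_k\phi_k$. For the difference, the function $A$ vanishes on $[2^{-k},1]$, is unchanged on $[0,2^{-k-1}]$, and changes by at most $|A_k|$ in between. Since $A_k\to0$, the difference tends to zero in both senses. Then mollify, noting that $D(g)\le C_k\|g\|_{L^1}^2$ if $g$ vanishes on $|w|\le2^{-k-2}$.

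Take any $h_n\to0$ and apply (P3) to $f-f_n$. Then use Lemma \ref{transfer} for $I=(-\infty,0]$ with $O_+$, and for $I=[0,\infty)$ with $O_-$. Letting $a\to0$, we find that $U_t^{h_n}(f-f_n)\to0$ in probability. Therefore
\begin{equation}\label{approx}
\lim_{n\to\infty}\limsup_{h\to0}P(|U_t^h(f-f_n)|>\epsilon)=0\quad\text{for all }\epsilon>0 .
\end{equation}
By Step 4, $U_t^h(f_n-f_{n'})$ converges in law to $V_t(f_n-f_{n'})^{1/2}\eta$. So (\ref{approx}) implies that $V_t(f_n-f_{n'})\to0$ in probability as $n,n'\to\infty$. The coefficients $a_q$ of $f_{n'}$ converge pointwise to those of $f$, and Fatou's lemma gives $V_t(f-f_n)\to0$ in probability. As $V_t^{1/2}$ is a seminorm, $V_t(f)<\infty$. By the Cauchy--Schwarz inequality, the conditional covariances for $f_n$ converge in probability to those for $f$. Together with (\ref{approx}) and Step 4, this proves (i).

If $f\in\mathcal A_r$ with $r>1$, then $|A(v)|\le Cv^\alpha$ on $[0,1]$, so $D(f)<\infty$. Part (iii) follows from (i) and Step 3.

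\medskip
\textit{Step 6. Proof of (ii).} Let $D(f)=\infty$. We begin with a BESQ$(0)$ process $Z$ started at $z>0$, and show that
\begin{equation}\label{infinite}
\int_0^\infty\Gamma_f(Z_x,Z_x)dx=\infty\quad\text{almost surely}.
\end{equation}
For $v=2\sqrt u\le1$,
\[
4u\,a_2(u)=\int f(w)\Big(\frac{w^2}{v^2}-1\Big)p_{v^2}(w)dw=-\frac{A(v)+e(v)}{\sqrt{2\pi}\,v},
\]
where $|e(v)|\le C\int|f(w)|\min(w^2/v^2,e^{-w^2/4v^2})dw$. The function $e$ is bounded, and it is integrable for $dv/v$ on $(0,1)$ by Fubini's theorem. Hence it is square integrable. Keeping only the term $q=2$ of $\Gamma_f$, we obtain $\int_0^z\Gamma_f(u,u)du=\infty$.

We conclude with the argument of Jeulin's lemma \cite{J}. The process $Z$ is a Brownian motion stopped at $0$, run with the clock $4\int Z$. So the integral in (\ref{infinite}) equals $\int\Gamma_f(u,u)\mathbf e_udu$, where $4u\mathbf e_u$ is the local time of this Brownian motion at $u$. For $u\le z$, $\mathbf e_u$ is exponential with mean $\frac12$, by the first Ray--Knight theorem. If the integral were bounded on an event $F$ of positive probability, then $\inf_{u\le z}E[\mathbf e_u;F]>0$ would give a contradiction. This proves (\ref{infinite}).

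Let $\kappa_\theta$ be the hitting time of $\theta\in(0,z)$ by $Z$, and let $\zeta\ne0$. Choose $f_n\in\mathcal S$ with $[f-f_n]_{1,\varepsilon}\to0$ for all $\varepsilon$. Apply Lemma \ref{smooth} to $f_n$ at the time $\kappa_\theta$. The term $G(\theta)-G(z)$ is deterministic, so it does not affect the modulus of the characteristic function. Proposition \ref{low}(ii), localized as in Step 1, controls $f-f_n$. By Fatou's lemma,
\[
\limsup_{h\to0}\big|Ee^{i\zeta X_f^h(Z,[0,\kappa_\theta])}\big|\le E\exp\Big(-\frac{\zeta^2}2\int_0^{\kappa_\theta}\Gamma_f(Z_x,Z_x)dx\Big).
\]
By (P2) with $b=0$ and $\ell=z$, the interval $[(\kappa_\theta-h)^+,\kappa_\theta]$ is negligible. The contribution of $[0,(\kappa_\theta-h)^+]$ is $\mathcal F_{\kappa_\theta}$-measurable, while that of $[\kappa_\theta,\infty)$ is independent of $\mathcal F_{\kappa_\theta}$. So the same bound holds for $X:=X_f^h(Z,[0,\infty))$. Letting $\theta\to0$ and using (\ref{infinite}), we get $Ee^{i\zeta X}\to0$. Esseen's concentration inequality now gives, for each $N>0$,
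\begin{equation}\label{conc}
\sup_yP(|X-y|\le N)\le CN\int_{-1/N}^{1/N}|Ee^{i\zeta X}|d\zeta\longrightarrow0 .
\end{equation}

Next fix $a>0$, and put $I=[-a,a]$ and $b'=\max(a,b)$. On $\{\Lambda^a>0\}$, and given $\Lambda|_{(-\infty,b']}$, the process $(\Lambda^{b'+x})_{x\ge0}$ is a BESQ$(0)$ with a positive starting point. The contribution of $I^c\cap(-\infty,b'-h]$ is fixed by the conditioning, and that of $[b'-h,b']$ is negligible by (P2). By (\ref{conc}), $|X_f^h(\Lambda,I^c)|\to\infty$ in probability on $\{\Lambda^a>0\}$. Apply Lemma \ref{transfer} with $O=(-a/2,a/2)$ to the functionals $\one\{\lambda^a>0,\ |X_f^h(\lambda,I^c)|\le N\}$. It shows that $|X_f^h(L_t,I^c)|\to\infty$ in probability on $\{L_t^a>0\}$.

On the other hand, apply the last assertion of (P3) to $f_n=\epsilon_nf$, for arbitrary $\epsilon_n\to0$ and $h_n\to0$, and then Lemma \ref{transfer} with $O=(2a,3a)$. This shows that $X_f^h(L_t,I)$ is bounded in probability, as $h\to0$, on the event $\{L_t>0\text{ on }[-a,3a]\}$. So $|U_t^h(f)|\to\infty$ in probability on this event, whose probability tends to one as $a\to0$. The proof of Theorem \ref{main} is complete.

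\section{Appendix}

The first lemma collects the bounds used in Section 3, whose notation we keep. Let $q_s(z,y)$ be the density on $(0,\infty)$ of $Z_s$ under $P_z$, extended by zero for $y\le0$. Recall that $\bar q_s(z,y)=q_s(z,y)\one_{\{y>h\}}$ and $\mu_f(z)=E_z[f(\Delta_0);Z_h>h]$.

\begin{lemma}\label{kernel}
For $s,y>0$ and $z\ge0$,
\begin{equation}\label{A1}
q_s(z,y)\le\frac C{\sqrt{s(s+y+z)}}\exp\Big(-\frac{(y-z)^2}{8s(y+z)}\Big).
\end{equation}
For $0<s\le h$, $z>0$ and $y\in\R$,
\begin{multline}\label{A2}
|\bar q_s(z,y)-p_{4sz}(y-z)|+q_s(z,y)\one_{\{y\le h\}}\\
\le\frac C{\sqrt{sz}}\Big(1\wedge\frac{|y-z|+h}z\Big)\exp\Big(-\frac{c(y-z)^2}{s(|y|+z)}\Big).
\end{multline}
For $0<\beta\le1$ and $s,a>0$,
\begin{gather}
E_z[Z_s^{\beta-1};Z_s>0]\le C_\beta(z+s)^{\beta-1},\label{A3}\\
P_z\Big(\sup_{x\le2h}|Z_x-z|\ge a\Big)\le C\exp\Big(-\frac{ca^2}{h(z+a)}\Big).\label{A4}
\end{gather}
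The bound (\ref{A4}) remains true if the dimension varies in $[0,2]$. Finally, the function
\[
R_f(z)=h^{-1/2}\big(|\mu_f(z)-\rho_f(z)|+E_z[|f(\Delta_0)|;0<Z_h\le h]\big),\quad 0<z\le K,
\]
satisfies
\begin{equation}\label{A5}
\int_0^KR_f(z)dz\le C[f]_1,\qquad R_f(z)\le C[f]_r\,z^{\alpha/2-1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $v=\sqrt{yz}/s$ and $k=|\sqrt y-\sqrt z|/\sqrt s$. By \cite[Chapter XI]{RY},
\[
q_s(z,y)=\frac1{2s}e^{-k^2/2}e^{-v}\times\begin{cases}I_0(v),&\delta=2,\\ (z/s)\,I_1(v)/v,&\delta=0,\end{cases}
\]
where $I_0,I_1$ are modified Bessel functions. We have $e^{-v}I_0(v)\le C(1+v)^{-1/2}$ and $e^{-v}I_1(v)/v\le C(1+v)^{-3/2}$. Moreover $1+(y+z)/s\le2(1+v)(1+k^2)$ and $k^2\ge(y-z)^2/(2s(y+z))$. This gives (\ref{A1}).

If $z\le2h$ or $|y-z|>z/2$, the minimum in (\ref{A2}) is at least $\frac12$, and we bound each density separately. Otherwise $y>h$. Put $\vartheta=|y-z|/z$ and use $e^{-v}I_j(v)=(2\pi v)^{-1/2}(1+O(1/v))$ to get
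\[
q_s(z,y)=\frac{1+O(\vartheta+s/z)}{\sqrt{8\pi sz}}\,e^{-k^2/2},\qquad k^2=\frac{(y-z)^2}{4sz}(1+O(\vartheta))\ge\frac{(y-z)^2}{5sz}.
\]
The mean value theorem yields (\ref{A2}).

By (\ref{A1}), $q_s(z,y)\le C/(z+s)$ for $y\le(z+s)/4$, which implies (\ref{A3}). The bound (\ref{A4}) is trivial for $a<8h$. For $a\ge8h$, the martingale part of $Z$ must move by $a/2$ while its bracket is at most $8h(z+a)$, and the exponential martingale inequality applies.

For (\ref{A5}), take $s=h$ and $y=z+\sqrt hw$ in (\ref{A2}). When $z\le K$ and $\sqrt h|w|\le K$, the ratio $w^2/(z+\sqrt h|w|)$ is at least $w^2/2K$, and also at least $\frac12(|w|/\sigma-1)$. Hence
\[
R_f(z)\le C\int|f(w)|e^{-cw^2}\,\frac{|w|+\sqrt h}{\sqrt z\,(z+h)}\,e^{-c|w|/\sqrt{z+h}}\,dw .
\]
The product of the last two factors has an integral in $z$ that is bounded uniformly in $w$ and $h$, as one sees by separating $z\le h$ from $z>h$. Its $L^{r/(r-1)}(dw)$ norm is at most $Cz^{-1/2}\sigma^{\alpha-1}\le Cz^{\alpha/2-1}$. These two facts give (\ref{A5}).
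\end{proof}

The second lemma is a multivariate version, for squared Bessel processes, of Theorem 2.1 and Proposition 2.2 of \cite{CLP}. We give a direct proof.

\begin{lemma}\label{smooth}
Let $\lambda_1,\dots,\lambda_k$ be independent squared Bessel processes of constant dimensions $\delta_j\ge0$, whose initial values have all moments. Put $Z^i=\lambda_1+\dots+\lambda_i$. Let $f\in\mathcal S$ and $G(u)=\int_0^ua_1$. Then the process
\[
\big(X_f^h(Z^i,[0,x])-G(Z_x^i)+G(Z_0^i)\big)_{1\le i\le k},\qquad x\ge0,
\]
converges stably in $C([0,\infty),\R^k)$. The limit is conditionally centered Gaussian, with independent increments and covariance $\int_0^x\Gamma_f(Z_v^i,Z_v^j)dv$.
\end{lemma}

\begin{proof}
Let $W^j$ drive $\lambda_j$, and write $Z=Z^i$, with martingale part $M$. Let $T_sg=p_s*g$. Then $a_q(u)=T_{4u}f^{(q)}(0)$ and $a_q'=2a_{q+2}$. For fixed $u$, apply It\^o's formula on $[u,u+h]$ to
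\[
v\mapsto T_{4Z_u(u+h-v)/h}f\big(h^{-1/2}(Z_v-Z_u)\big),
\]
which goes from $\rho_f(Z_u)$ to $f(h^{-1/2}(Z_{u+h}-Z_u))$. Integrate in $u$ and exchange the order of integration. For $x\ge h$ this gives
\[
X_f^h(Z,[0,x])=\int_h^x\Psi_vdZ_v+\int_h^x\Xi_vdv+O(\sqrt h),
\]
where, with $y_\theta=h^{-1/2}(Z_v-Z_{v-\theta h})$ and $s_\theta=4(1-\theta)Z_{v-\theta h}$,
\[
\Psi_v=\int_0^1T_{s_\theta}f'(y_\theta)d\theta,\qquad\Xi_v=2\int_0^1y_\theta\,T_{s_\theta}f''(y_\theta)d\theta .
\]
The error comes from incomplete windows, and it is at most $4\sqrt h\sup|f|$. On the other hand,
\[
dG(Z_v)=a_1(Z_v)dZ_v+4Z_va_3(Z_v)dv .
\]

Put $z=Z_{v-h}$. In $\Psi_v$ and $\Xi_v$ replace $s_\theta$ by $4(1-\theta)z$, and $y_\theta$ by
\[
\tilde y_\theta=2h^{-1/2}\sum_{j\le i}\sqrt{\lambda_j(v-h)}\,(W_v^j-W_{v-\theta h}^j).
\]
Call the results $\tilde\Psi_v$ and $\tilde\Xi_v$. The functions $(s,y)\mapsto T_sf^{(q)}(y)$ are bounded and Lipschitz. So the errors are $O(h^{1/4})$ in every $L^m$, locally uniformly in $v$.

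Given $\mathcal F_{v-h}$, the processes $\tilde y^i$ are centered and jointly Gaussian, with covariance $4(z^i\wedge z^j)(\theta\wedge\theta')$. Hence $\tilde\Psi_v$ has conditional mean $a_1(z)$. By Gaussian integration by parts, $\tilde\Xi_v$ has conditional mean $2\int_0^14z\theta a_3(z)d\theta=4za_3(z)$. The Hermite expansion shows that the conditional covariance of $\tilde\Psi_v^i$ and $\tilde\Psi_v^j$ is
\[
\sum_{q\ge1}\frac{(4(z^i\wedge z^j))^q}{q!}\,a_{q+1}(z^i)a_{q+1}(z^j)\int_0^1\!\!\int_0^1(\theta\wedge\theta')^qd\theta d\theta' .
\]
The double integral is $2/((q+1)(q+2))$. So this covariance, multiplied by $4(z^i\wedge z^j)$, equals $\Gamma_f(z^i,z^j)$.

If $F_v$ is adapted and locally bounded in $L^2$, then $\int_h^x(F_v-E[F_v|\mathcal F_{v-h}])dv$ is $O(\sqrt h)$ in $L^2$, because the integrands are orthogonal at distance larger than $h$. By equicontinuity it tends to $0$ in probability, locally uniformly in $x$. It follows first that the process in the statement differs by a negligible term from the martingale
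\[
N_x^{h,i}=\int_h^{x\vee h}\big(\Psi_v^i-a_1(Z_v^i)\big)dM_v^i .
\]
Since $d\langle M^i,M^j\rangle_v=4(Z_v^i\wedge Z_v^j)dv$, it follows next that
\[
\langle N^{h,i},W^j\rangle_x\to0,\qquad\langle N^{h,i},N^{h,j}\rangle_x\to\int_0^x\Gamma_f(Z_v^i,Z_v^j)dv
\]
in probability. The stable martingale limit theorem of Section 2 completes the proof.
\end{proof}

\end{document}
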